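\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\noindent{\it Proof.}\ }
\def\QED{\hfill Q.E.D.\medskip}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\l{\lambda}
\def\d{\partial}
\def\tF{\widetilde{F}}
\def\EP{\Cup_\omega}

\begin{document}

\centerline{\Large\bf Gaudin functions, and one row operation}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lascoux characterized the Gaudin function of level $r$ by its specializations,
and used this to show that, in level $1$, it arises from a resultant under the
Euler-Poincar\'e characteristic of the flag manifold. We give short proofs of
both theorems, independent of each other. The first rests on a matrix which the
specializations make diagonal. The second rests on one row operation, after which
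the Izergin-Korepin determinant expands, term for term, into the required sum.
The computation also corrects the constant factor in the second theorem.
Warnaar's formula for Macdonald polynomials follows.
\end{abstract}

\section{Gaudin functions, and their specializations}

Take two alphabets $\x=\{x_1,\ldots,x_n\}$, $\y=\{y_1,\ldots,y_n\}$ of
indeterminates, and a parameter $t$. We write alphabets as sums of letters, and put
$$ R(A,B)=\prod_{a\in A,\,b\in B}(a-b),\quad
   \Delta(\x)=\prod_{i<j}(x_j-x_i),\quad \nabla(\x)=\prod_{i<j}(x_i-x_j)\, . $$
Cauchy's formula then reads
\begin{equation}\label{Cauchy}
 \det\left(\frac1{x_i-y_j}\right)=\frac{\nabla(\x)\,\Delta(\y)}{R(\x,\y)}\, .
\end{equation}

Determinants with two linear factors in each denominator were met by Gaudin
\cite{Gaudin} for the Bose gas, and by Korepin and Izergin \cite{Korepin,Izergin}
for the six-vertex model. Lascoux \cite{Lascoux} allowed $r+1$ factors. With
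$Y_j=y_j+ty_j+\cdots+t^ry_j$ and $Z=Y_1+\cdots+Y_n$, his \emph{Gaudin function of
level $r$} is
\begin{equation}\label{DefF}
 F_n^r(\x,\y)=\frac{R(\x,Z)}{\nabla(\x)\,\Delta(\y)}\,
   \det\left(\frac1{R(x_i,Y_j)}\right)_{i,j=1,\ldots,n} .
\end{equation}
The sign is chosen so that $F_n^0=1$. This is the normalization used in the
computations of \cite{Lascoux}, where the sign distinguishing $\nabla$ from
$\Delta$ is left out of (\ref{Cauchy}) and (\ref{DefF}).

Our aim is to reprove the two results announced in the abstract of \cite{Lascoux},
Theorems \ref{ThSpec} and \ref{ThEP} below. Lascoux first turns $F_n^r$ into a
determinant of Schur functions, by means of divided differences and multi-Schur
functions. He gets Theorem \ref{ThSpec} by factorizing its entries and
interpolating with Schubert polynomials. He then derives Theorem \ref{ThEP} from
it, by comparing specializations in a calculation written out for $n=4$.
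We need none of these intermediate steps. The four classical formulas that we use
besides (\ref{Cauchy}) are collected in the last section.

Among later works, Minin, Pronko and Tarasov \cite{MPT} characterize the function
of level $1$ by a smaller system of specializations, using induction on $n$.
Motegi and Ohkawa \cite[\S4.4]{MO} prove an analogue of Theorem \ref{ThEP} in which
multiplication by $t$ is replaced by a translation.

\medskip
Multiplying column $j$ of (\ref{DefF}) by $R(\x,Y_j)$ gives
\begin{equation}\label{MatN}
 \nabla(\x)\,\Delta(\y)\,F_n^r(\x,\y)=\det\Bigl(R(\x-x_i,\,Y_j)\Bigr)_{i,j=1,\ldots,n}\, .
\end{equation}
The right side alternates in $\x$ and in $\y$, so that $F_n^r$ is a polynomial,
symmetric in each alphabet.

A \emph{specialization} $\x\subset Z$ will mean a choice of $n$ distinct letters of
$Z$. When it takes one letter from each $Y_j$, we number them so that $x_j\in Y_j$.
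Let $\square$ be the partition with $r$ parts equal to $n-1$, and $\boxplus$ the
partition with $n$ parts equal to $(n-1)r$.

\begin{theorem}[{\cite[Th.2]{Lascoux}}]\label{ThSpec}
In the span of the Schur functions of $\x$ with index contained in $\boxplus$
(the coefficients depending on $\y,t$), exactly one element agrees with
$$ G_n^r(\x,\y)=\frac{\Delta(\x)}{\Delta(\y)}\prod_{j=1}^n S_\square(Y_j-\x) $$
at every specialization $\x\subset Z$, namely $F_n^r(\x,\y)$. The specializations
inside any fixed set of $nr+n-r$ letters of $Z$ suffice to determine it.
\end{theorem}

\Proof Put $d=(n-1)(r+1)$. A Schur function being an alternant divided by the
Vandermonde, the span consists of the symmetric polynomials $\Phi$ such that
$\Delta(\x)\Phi$ has degree $\leq d$ in each $x_i$. It contains $F_n^r$, because in
(\ref{MatN}) the letter $x_i$ is absent from row $i$ and has degree $r+1$ in each of
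the other rows.

Suppose that such a $\Phi$ vanishes at all specializations inside a set $Z'$ of
$d+1=nr+n-r$ letters. Then $\Delta(\x)\Phi$ vanishes on the whole grid $(Z')^n$,
and is therefore zero. This proves uniqueness.

Now specialize. If $x_k\in Y_j$, then column $j$ of (\ref{MatN}) vanishes outside
row $k$, and $S_\square(Y_j-\x)=R(Y_j-x_k,\,\x-x_k)$ by Lemma \ref{LemRes}.
Hence, if some $Y_j$ contains two letters of $\x$, both $F_n^r$ and $G_n^r$ vanish.
Otherwise $x_j\in Y_j$ for all $j$, and the matrix is diagonal, with determinant
$$ \prod_j R(\x-x_j,\,x_j)\,R(\x-x_j,\,Y_j-x_j)
   =\nabla(\x)\,\Delta(\x)\prod_j S_\square(Y_j-\x)\, , $$
the sign $(-1)^{rn(n-1)}$ being $1$. Thus $F_n^r=G_n^r$ in this case too. \QED

For example,
\begin{equation}\label{F21}
 F_2^1=(1+t)\,x_1x_2-t\,(x_1+x_2)(y_1+y_2)+t(1+t)\,y_1y_2
\end{equation}
is determined by its values $0$, $(ty_1-y_2)(ty_2-y_1)$ and $t(ty_1-y_2)(y_2-y_1)$
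at $\{y_1,ty_1\}$, $\{y_1,y_2\}$ and $\{ty_1,y_2\}$.

\section{The Euler-Poincar\'e characteristic of a resultant}

In the rest of the text the level is $1$, and operators act on the right.
For two disjoint alphabets, and for an integer $k\geq0$, let
$$ \Omega(A,B)=\prod_{a\in A,\,b\in B}\frac{ta-b}{a-b}\, ,\qquad
   v_k=\prod_{i=1}^k\frac{1-t^i}{1-t}\, . $$
The \emph{Euler-Poincar\'e characteristic} of the flag manifold is the operator
$$ g\,\EP=\sum_{w\in\mathfrak S_n}\Bigl(g\,\prod_{i<j}\frac{tx_i-x_j}{x_i-x_j}\Bigr)^w . $$
The shift $\theta$ sends $g(x_1,\ldots,x_n)$ to $g(x_2,\ldots,x_n,x_1/t)$. The
divided difference $\d_i$ sends $g$ to $(g-g^{s_i})/(x_i-x_{i+1})$, where $s_i$
exchanges $x_i$ and $x_{i+1}$.

\begin{theorem}[{\cite[Th.3]{Lascoux}}]\label{ThEP}
For every $n\geq1$ and every function $f$ of one variable,
\begin{multline}\label{EqEP}
 f(x_1)\,R(\x-x_1,\,\y)\,(1-t\theta)\cdots(1-t^{n-1}\theta)\,\EP\\
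 =\bigl(f(x_1)\,x_2\cdots x_n\,\d_1\cdots\d_{n-1}\bigr)\;F_n^1(\x,\y)\,
   \prod_{i=1}^{n-1}(1-t^{-i})\, .
\end{multline}
\end{theorem}

The constant is printed in \cite{Lascoux} as $[n]!=(1-t)\cdots(1-t^n)$. That it
needs correcting can be seen for $n=1$, and in the example following the proof.

\medskip
\Proof Put $m=n-1$. As in \cite{Lascoux}, we begin by isolating the coefficient of
each value of $f$. For $0\leq k\leq m$,
$$ f(x_1)\,R(\x-x_1,\y)\,\theta^k=f(a)\,R(A/t+B,\,\y)\, , $$
with $A=x_1+\cdots+x_k$, $a=x_{k+1}$, $B=x_{k+2}+\cdots+x_n$. This is symmetric in
$A$ and in $B$. Expand the product of the $1-t^i\theta$ by (\ref{Binomial}) and
apply $\EP$ by (\ref{Blocks}). The factors $v_kv_{m-k}$ cancel, and the left side of
(\ref{EqEP}) becomes $v_m\sum_{a\in\x}f(a)\,H_a$, where
$$ H_a=\sum_{A+B=\x-a}(-t)^{|A|}\,t^{\binom{|A|}2}\,
   \Omega(A,a)\,\Omega(a,B)\,\Omega(A,B)\;R(A/t+B,\,\y)\, , $$
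the sum being over all splittings of $\x-a$ into two disjoint subsets. Since
$v_m(t-1)^m\,t^{-\binom n2}=\prod_{i=1}^m(1-t^{-i})$, formula (\ref{Lagrange})
shows that it is enough to prove
\begin{equation}\label{Key}
 F_n^1(\x,\y)=t^{\binom n2}\,H_a\prod_{x\in\x-a}\frac{a-x}{(t-1)\,x}\, .
\end{equation}

By symmetry, take $a=x_1$, and put $\x'=\x-a$. Multiply column $j$ of the
determinant in (\ref{DefF}) by $(a-y_j)(a-ty_j)$, and call $D$ the new determinant.
Then
\begin{equation}\label{FD}
 F_n^1(\x,\y)=\frac{t^{nm}\,R(\x'+\x'/t,\,\y)}{R(a,\x')\,\nabla(\x')\,\Delta(\y)}\;D\, .
\end{equation}
The first row of $D$ consists of $1$'s. For $x\in\x'$ and $y\in\y$, the entry in
row $x$ and column $y$ is
\begin{equation}\label{PF}
 \frac{(a-y)(a-ty)}{(x-y)(x-ty)}=1+\frac{(a-x)^2}{t(t-1)\,x}
 \left(\frac{-t\,\Omega(x,a)}{x-y}+\frac{\Omega(a,x)}{x/t-y}\right),
\end{equation}
as one checks on the residues at $y=x$, $y=x/t$ and the value at $y=\infty$.

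Subtract the first row from all the others. This removes the term $1$ in
(\ref{PF}). Now expand by linearity in the rows, taking the first fraction for
$x\in A$ and the second for $x\in B$, where $A+B=\x'$. Apart from scalar factors,
one is left with a row of $1$'s followed by the rows $1/(z_i-y_j)$,
$i=2,\ldots,n$, where $z_i=x_i$ if $x_i\in A$, and $z_i=x_i/t$ if $x_i\in B$.
Multiplying (\ref{Cauchy}) by $x_1$ and letting $x_1\to\infty$ shows that this
determinant equals $\nabla(\z)\Delta(\y)/R(A+B/t,\,\y)$, with
$\z=\{z_2,\ldots,z_n\}$. Moreover, $t\z$ is $\x'$ with the letters of $A$ multiplied
by $t$, so that
$$ t^{\binom m2}\,\nabla(\z)=t^{\binom{|A|}2}\,\Omega(A,B)\,\nabla(\x')\, . $$
Therefore
$$ \frac{t^{\binom m2}D}{\nabla(\x')\Delta(\y)}=
 \prod_{x\in\x'}\frac{(a-x)^2}{t(t-1)x}
 \sum_{A+B=\x'}(-t)^{|A|}t^{\binom{|A|}2}\,
 \frac{\Omega(A,a)\,\Omega(a,B)\,\Omega(A,B)}{R(A+B/t,\,\y)}\, . $$
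The resultant in the numerator of (\ref{FD}) changes $1/R(A+B/t,\y)$ into
$R(A/t+B,\y)$, and so changes this sum, term for term, into $H_a$. The remaining
power of $t$ is $nm-m-\binom m2=\binom n2$. This is (\ref{Key}). \QED

For $n=2$, the coefficient of $f(x_1)$ on the left of (\ref{EqEP}) is
$$ \frac{(tx_1-x_2)\,R(x_2,\y)+t\,(tx_2-x_1)\,R(x_2/t,\y)}{x_1-x_2}
   =(1-t^{-1})\,\frac{x_2}{x_1-x_2}\,F_2^1\, , $$
with $F_2^1$ given by (\ref{F21}).

Expanding a determinant whose rows have two terms into Vandermonde or Cauchy
determinants is a familiar device in this subject; see for instance
\cite[\S3]{KN} and \cite[\S4.4]{Cuenca}. Applied at once to (\ref{DefF}), it gives a
sum over the subsets of the whole of $\x$, of the type found in \cite[(1.13)]{KN}
and \cite[\S3]{Warnaar}. What we add is the preliminary step (\ref{PF}). It singles
out the letter $a$ and produces the factors $\Omega(A,a)\,\Omega(a,B)$, which are
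what an arbitrary $f$ requires.

\section{The Cauchy kernel of Macdonald polynomials}

For completeness we derive the consequences given in \cite{Lascoux}, keeping his
choice of $f$. The Macdonald polynomials have the kernel \cite[VI.4.13]{Macdonald}
$$ \Pi_q=\prod_{x\in\x,\,y\in\y}\ \prod_{i\geq0}\frac{1-tq^ixy}{1-q^ixy}
  =\sum_{\ell(\l)\leq n}b_\l\,P_\l(\x;q,t)\,P_\l(\y;q,t)\, . $$
Let $\tau_q$ send $g(x_1,\ldots,x_n)$ to $g(x_2,\ldots,x_n,qx_1)$, and put
$$ \tF=\frac{\prod_{i,j}(1-x_iy_j)(1-tx_iy_j)}{\Delta(\x)\,\Delta(\y)}\,
   \det\left(\frac1{(1-x_iy_j)(1-tx_iy_j)}\right). $$
With $\y^*=\{1/(ty_1),\ldots,1/(ty_n)\}$, definition (\ref{DefF}) gives
\begin{equation}\label{Tilde}
 \tF=t^{\binom n2}\,(y_1\cdots y_n)^{n-1}\,F_n^1(\x,\y^*)\, .
\end{equation}

\begin{theorem}\label{ThKernel}
One has
$$ \Pi_q\,(1-t\tau_q)\cdots(1-t^n\tau_q)\,\EP
   =(1-t)\cdots(1-t^n)\;\frac{\Pi_q\,\tF}{\prod_{i,j}(1-tx_iy_j)}\, . $$
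\end{theorem}

The case $q=0$ is \cite[Th.4]{Lascoux}.

\medskip
\Proof Let $p(u)=\prod_j(1-uy_j)$ and $g=p(tx_1)\cdots p(tx_n)$. For
$0\leq k\leq n$,
$$ \Pi_q\,\tau_q^k=\Pi_q\prod_{i\leq k}\frac{p(x_i)}{p(tx_i)}
   =\frac{\Pi_q}{g}\,\bigl(g\,\theta^k\bigr)\, . $$
As $\Pi_q/g$ is symmetric, we have only to compute
$g\,(1-t\theta)\cdots(1-t^n\theta)\,\EP$. Now
$$ g\,(1-t^n\theta)=(t^ny_1\cdots y_n)^{n-1}\,f(x_1)\,R(\x-x_1,\,\y^*)\, ,
   \quad f(u)=p(tu)-t^np(u)\, . $$
The polynomial $f$ has degree less than $n$. By Lagrange interpolation at $0$, the
sum (\ref{Lagrange}) is therefore $(-1)^{n-1}f(0)=(-1)^{n-1}(1-t^n)$.
Theorem \ref{ThEP} and (\ref{Tilde}) now give the value $(1-t)\cdots(1-t^n)\,\tF$.
\QED

\begin{theorem}[Warnaar \cite{Warnaar}]
One has
$$ \sum_{\ell(\l)\leq n}b_\l\,P_\l(\x;q,t)\,P_\l(\y;q,t)\prod_{i=1}^n(1-q^{\l_i}t^{n-i+1})
   =\frac{(1-t)^n\,\Pi_q\,\tF}{\prod_{i,j}(1-tx_iy_j)}\, . $$
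\end{theorem}

\Proof For a symmetric function $\Phi$, formulas (\ref{Binomial}) and
(\ref{Blocks}) give
$$ \Phi\,(1-t\tau_q)\cdots(1-t^n\tau_q)\,\EP
  =v_n\sum_{A+B=\x}(-t)^{|A|}\,t^{\binom{|A|}2}\,\Omega(A,B)\,\Phi(qA+B)\, . $$
The sum is Macdonald's difference operator, which multiplies $P_\l(\x;q,t)$ by
$\prod_i(1-q^{\l_i}t^{n-i+1})$ \cite[VI.3.4, VI.4.15]{Macdonald}. Take $\Phi=\Pi_q$,
use Theorem \ref{ThKernel}, and divide by $v_n$. \QED

The factor $(1-t)^n$ is present in \cite{Warnaar}, and should be restored in
\cite[Th.5]{Lascoux}.

\section{Note: Four classical formulas}

The finite binomial theorem \cite[I.2, Ex.3]{Macdonald} states that
\begin{equation}\label{Binomial}
 (1-tu)\cdots(1-t^mu)=\sum_{k=0}^m(-t)^k\,t^{\binom k2}\,\frac{v_m}{v_k\,v_{m-k}}\,u^k\, .
\end{equation}

The image of $1$ under $\EP$ is $v_n$ \cite[III.1.4]{Macdonald}. Cut
$x_1,\ldots,x_n$ into consecutive blocks of sizes $k_1,\ldots,k_s$, and let $g$ be
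symmetric in each block. Summing first over the permutations inside the blocks, one
gets
\begin{equation}\label{Blocks}
 g\,\EP=v_{k_1}\cdots v_{k_s}\sum g(A_1;\ldots;A_s)\prod_{i<j}\Omega(A_i,A_j)\, ,
\end{equation}
the sum being over all splittings $\x=A_1+\cdots+A_s$ with $|A_i|=k_i$.

The Newton-Lagrange formula for a function $h$ of one variable is
$$ h(x_1)\,\d_1\cdots\d_{n-1}=\sum_{a\in\x}\frac{h(a)}{R(a,\x-a)}\, . $$
Take $h(u)=f(u)/u$ and multiply by $x_1\cdots x_n$, which commutes with the $\d_i$.
This gives
\begin{equation}\label{Lagrange}
 f(x_1)\,x_2\cdots x_n\,\d_1\cdots\d_{n-1}
   =\sum_{a\in\x}f(a)\prod_{x\in\x-a}\frac{x}{a-x}\, .
\end{equation}

The last formula serves only to read the definition of $G_n^r$. Define $S_k(A-B)$ by
$$ \sum_k u^k\,S_k(A-B)=\frac{\prod_{b\in B}(1-ub)}{\prod_{a\in A}(1-ua)}\, , $$
so that letters common to $A$ and $B$ cancel. The Schur function indexed by $\alpha$
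parts equal to $\beta$ is
$S_{\beta^\alpha}=\det(S_{\beta+j-i})_{i,j=1,\ldots,\alpha}$.

\begin{lemma}\label{LemRes}
If $A$ consists of $\alpha$ distinct letters and $B$ of $\beta$ letters, then
$S_{\beta^\alpha}(A-B)=R(A,B)$.
\end{lemma}

\Proof The entry $S_{\beta+j-i}(A-B)$ is the coefficient of $u^{-1}$ in the
expansion at infinity of $u^{\alpha-i+j-1}R(u,B)/R(u,A)$. It is thus the sum of
residues
$$ \sum_{a\in A}a^{\alpha-i}\;\frac{R(a,B)}{R(a,A-a)}\;a^{j-1}\, . $$
The matrix is therefore a diagonal matrix placed between two Vandermonde matrices.
Their determinants $\nabla(A)$ and $\Delta(A)$ cancel the product of the
$R(a,A-a)$, and $R(A,B)$ remains. \QED

\end{document}
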